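# A short proof of the lower bounds for testing with combined test statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vuursteen, Szabó, van der Vaart and van Zanten determined, up to a logarithmic factor, the separation rates of meta-analysis in the many normal means model when each study reports one real number. Their lower bounds rest on a theorem from distributed testing that is proved with a Brascamp–Lieb type inequality. We give a short, self-contained proof that needs no such inequality. We bound the Gram matrix of each study's likelihood ratios in the positive semidefinite order and multiply the bounds by Schur's product theorem. One computation covers both local and shared randomness, for all sample sizes, dimensions and numbers of studies, with explicit constants.

## 1 Introduction

When several studies address one hypothesis, their raw data are often unavailable, and the evidence has to be assembled from a single reported number per study. Classical procedures do this with p-values [6], and more recent ones with e-values [12]. If the parameter is multidimensional, such summaries discard information, and one wants to know how much power is lost.

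This question was answered in [13] for the many normal means model with $m$ trials, dimension $d$ and local sample size $n$. For Hölder continuous combination functions, the squared separation rate is $(\sqrt m\wedge d)\sqrt d/(mn)$ up to a logarithmic factor, compared with $\sqrt d/(mn)$ for the pooled data. The difficult half of this result is the lower bound. Its proof replaces the statistics by binary expansions of random length, truncates those lengths, and then invokes the machinery of [11] for testing under communication constraints.

Earlier lower bounds in that field, based on Taylor expansion [1] or mutual information [10], were sharp only for messages of bounded length and shared randomness. The general case was settled in [11] by means of Gaussian priors and a Brascamp–Lieb type inequality. Recent work [4] still refers to [10, 11] for these bounds, and we know of no other proof of the general case.

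We replace this machinery by an elementary observation. The second moment of a mixture likelihood ratio is the average entry of an entrywise product of $m$ Gram matrices, one per trial. It therefore suffices to bound each factor in the positive semidefinite order. We split the Gaussian likelihood ratio into a constant, a linear term and a remainder. The linear term contributes the Fisher information of the summary. For the remainder we use only that conditional expectation contracts $L_2$, which leaves the explicit matrix $e^{\theta^\top\theta'}-1-\theta^\top\theta'$. No approximation is made, so the local signal need not be small.

Several surrounding ideas are borrowed. Discretizing the statistics is the idea of [13], and the second moment method for testing is Ingster's [9]. The use of the information matrix, and of a prior on its least informative directions, comes from [11] and, for discrete distributions, from [2]. Our Lemma 2 is a variant of the trace bounds in [3, 11]. Data processing for $\chi^2$ Gram matrices in the semidefinite order appears in [5], and our treatment of Gaussian quadratic exponents is standard, see e.g. [8]. Our contribution is the matrix comparison in Steps 1 and 2 of Lemma 3, which takes the place of the Brascamp–Lieb argument.

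Section 2 states the results, numbered as in [13]. Section 3 gives examples and shows that the constant must depend on the rejection thresholds, a dependence present in the proof in [13] but omitted from its statements. Section 4 contains a short discussion. The complete proof of the lower bounds is in Sections A.1 and A.2 of the Appendix. Sections A.3 and A.4 treat the upper bounds and the example, and are not needed for the lower bounds.

**Notation:** We write $\|\cdot\|$ for the Euclidean norm and $a\wedge b$ for the minimum. Logarithms are natural, and $d/\log 1=\infty$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

## 2 Main results

Trial $j\in\{1,\dots,m\}$ observes
$$X^{(j)}=f+n^{-1/2}Z^{(j)},\qquad Z^{(j)}\overset{iid}{\sim}N(0,I_d),$$
and reports a real number $S^{(j)}$. We test $f=0$ against $f\in H_\rho=\{f\in\mathbb R^d:\|f\|\ge\rho\}$ on the basis of $S=(S^{(1)},\dots,S^{(m)})$. Probabilities and expectations under $f$ are denoted by $\mathbb P_f$ and $\mathbb E_f$. The assumptions are those of [13].

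**Assumption 1.** Each $S^{(j)}$ is a measurable function of $(X^{(j)},U^{(j)})$, where $U^{(1)},\dots,U^{(m)}$ are independent of each other and of the data. Moreover, $\mathbb E_0|S^{(j)}|\le M$ for all $j$.

**Assumption 2.** For some $L,p,q>0$, the combination function $C_m:\mathbb R^m\to\mathbb R$ satisfies
$$|C_m(s)-C_m(s')|\le L\Big(\sum_{j=1}^m|s_j-s_j'|^p\Big)^q\qquad\text{for all }s,s'\in\mathbb R^m.$$

**Assumption 3.** The tests are $T_\alpha=\mathbf 1\{C_m(S)\ge\kappa_\alpha\}$, where $\alpha\mapsto\kappa_\alpha$ is strictly decreasing and $\mathbb P_0(T_\alpha=1)\le\alpha$ for $\alpha\in(0,1)$.

Our constants are
$$\gamma=\kappa_{1/10}-\kappa_{1/8},\qquad K=4+\frac4p+8\log\Big(2+M(L/\gamma)^{1/(pq)}\Big),\qquad c=\frac1{100(1+K)}.\tag{1}$$

**Theorem 1.** *Let Assumptions 1–3 hold and let $\alpha\in(0,0.1]$. For all $n,m,d\in\mathbb N$, if*
$$\rho^2\le c\,\frac{\big(\sqrt m\wedge\frac d{\log m}\big)\sqrt d}{mn},\tag{2}$$
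*then $\sup_{f\in H_\rho}\mathbb P_f(T_\alpha=0)\ge3/4$.*

*Remark 1.* In [13] the constant is said to depend only on $L,p,q,M$, so the function $\alpha\mapsto\kappa_\alpha$ is implicitly regarded as fixed. The proof there depends on $\gamma$ through its choice of $\epsilon<\gamma/2$. Lemma 1 below shows that the statement is false if $c$ is required to be uniform over all threshold functions.

*Remark 2.* The numerical levels play no special role. For any $0<\alpha<\alpha'<1$, the proof with $\gamma=\kappa_\alpha-\kappa_{\alpha'}$ shows that under (2), with any $c>0$, the worst-case power of $T_\alpha$ is at most $\alpha'+12c(1+K)$.

### 2.1 Rate optimal combination methods

The bound (2) is attained up to the logarithm. For completeness we include a brief verification, using rescaled versions of the tests in [13].

**Theorem 2.** *For $\alpha,\beta\in(0,1)$ there is a constant $C_{\alpha,\beta}$ with the following property. For all $n,m,d\in\mathbb N$, some procedure satisfying Assumptions 1–3, with $L=M=1$, $p=2$, $q=1/2$ and $\kappa_\alpha=\alpha^{-1/2}$, has $\sup_{f\in H_\rho}\mathbb P_f(T_\alpha=0)\le\beta$ whenever*
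$$\rho^2\ge C_{\alpha,\beta}\,\frac{(\sqrt m\wedge d)\sqrt d}{mn}.$$

### 2.2 Coordination between the trials

The rate changes when the trials have a common random seed.

**Assumption 4.** Each $S^{(j)}$ is a measurable function of $(X^{(j)},U)$, for a single $U$ independent of the data. Moreover, $\mathbb E_0|S^{(j)}|\le M$ for all $j$.

**Theorem 3.** *Let Assumptions 2–4 hold and let $\alpha\in(0,0.1]$. For all $n,m,d\in\mathbb N$, if*
$$\rho^2\le c\,\frac{\Big(\sqrt m\wedge\sqrt{\frac d{\log m}}\Big)\sqrt d}{mn},\tag{3}$$
*then $\sup_{f\in H_\rho}\mathbb P_f(T_\alpha=0)\ge3/4$. Conversely, Theorem 2 holds with Assumption 4 in place of Assumption 1 and $\sqrt m\wedge\sqrt d$ in place of $\sqrt m\wedge d$.*

## 3 Examples

In standard examples $\gamma$ is a fixed number. Stouffer's method takes $S^{(j)}=\Phi^{-1}(1-p^{(j)})$, $C_m(s)=m^{-1/2}\sum_js_j$ and $\kappa_\alpha=\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function. Averaging e-values uses $C_m(s)=m^{-1}\sum_js_j$ and $\kappa_\alpha=1/\alpha$. Both have $L=M=p=q=1$, so $c$ is an absolute constant.

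Multiplying $C_m$ and the thresholds by a small number reduces $L$ without changing any test. This explains why $L$ enters (1) only through $L/\gamma$, and it leads to the following example.

**Lemma 1.** *There is an absolute constant $C$ such that, for all $n,m,d$, some procedure satisfying Assumptions 1–3 with $L=M=p=q=1$ has $\sup_{f\in H_\rho}\mathbb P_f(T_{0.1}=0)\le1/2$ whenever $\rho^2\ge C\sqrt d/(mn)$.*

Letting $m=d\to\infty$ shows that no constant depending on $L,p,q,M$ alone can work in Theorem 1.

## 4 Discussion

Lemma 3 below reduces the testing problem to a bound on the information matrix of the summaries, and other results follow from it in the same way. If every statistic is an even function of its observation, this matrix vanishes. The lower bound then becomes $\sqrt d/(\sqrt m\,n)$, which gives the result of [13] on the necessity of signs.

If every trial sends $B\ge1$ bits, Lemma 2 bounds the trace of its information matrix by $2+4B\log2$, and the trace is always at most $d$. The argument of Section A.1 then gives both lower bounds of [11, Theorem 3.1]. We do not address the logarithmic gap between Theorems 1 and 2.

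## A Appendix

Put $W^{(j)}=\sqrt n\,X^{(j)}$, which is standard normal under $\mathbb P_0$. For integer-valued summaries $Y=(Y^{(1)},\dots,Y^{(m)})$, define
$$V^{(j)}=\mathbb E_0[W^{(j)}\mid Y^{(j)}],\qquad\Xi_j=\mathbb E_0\,V^{(j)}V^{(j)\top},\qquad\Xi=\sum_{j=1}^m\Xi_j.$$
Conditional expectation contracts $L_2$, so $0\preceq\Xi_j\preceq I_d$.

Given orthonormal vectors $e_1,\dots,e_k\in\mathbb R^d$, let $\pi$ be the uniform distribution on the $2^k$ points $\rho k^{-1/2}\sum_i\pm e_i$, and let $\mathbb P_\pi=\int\mathbb P_f\,d\pi(f)$. All these points lie in $H_\rho$.

### A.1 Proof of the lower bounds (Theorems 1 and 3)

We round the statistics to integers. Lemma 2 then bounds the trace of $\Xi$, and Lemma 3 converts this into a bound on the power. Both lemmas are proved in Section A.2.

*Proof.* It suffices to find a prior $\pi$ as above with $\mathbb P_\pi(T_\alpha=1)\le1/4$.

**Rounding.** Define $\delta>0$ by $L(m\delta^p)^q=\gamma$. Rounding coordinatewise, set
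$$Y=\lfloor S/\delta\rfloor,\qquad D=\{\lfloor s/\delta\rfloor:s\in\mathbb R^m,\ C_m(s)\ge\kappa_\alpha\}\subset\mathbb Z^m.$$
If $T_\alpha=1$, then $Y\in D$. If $Y\in D$, then $S$ is within $\delta$ in every coordinate of some $s$ with $C_m(s)\ge\kappa_{1/10}$. Assumption 2 then gives $C_m(S)\ge\kappa_{1/10}-\gamma=\kappa_{1/8}$. Hence $\mathbb P_0(Y\in D)\le1/8$, and
$$\mathbb P_\pi(T_\alpha=1)\le\tfrac18+\mathbb P_\pi(Y\in D)-\mathbb P_0(Y\in D).\tag{4}$$

We have $\mathbb E_0|Y^{(j)}|\le1+M/\delta$. Put
$$b=2+4\log(2+M/\delta)=2+4\log\big(2+M(L/\gamma)^{1/(pq)}m^{1/p}\big).$$
By (1), $b\le K\log m$ if $m\ge2$, and $b\le K$ if $m=1$.

**Local randomness.** Lemma 2 gives $\operatorname{Tr}\Xi\le mb$. Let $k=\lceil d/2\rceil$, and let $e_1,\dots,e_k$ be orthonormal eigenvectors for the $k$ smallest eigenvalues of $\Xi$. Each of these eigenvalues is at most $mb/(d-k+1)\le2mb/d$. By Lemma 3 and (2),
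$$\mathbb P_\pi(Y\in D)-\mathbb P_0(Y\in D)\le\frac{4n\rho^2}{\sqrt k}\Big(m+\frac{4m^2b^2}{d^2}\Big)^{1/2}\le\frac{12mn\rho^2}{\sqrt d}\Big(\frac1{\sqrt m}+\frac bd\Big)\le12c(1+K)<\frac18.$$
Together with (4), this proves Theorem 1.

**Shared randomness.** Let $k=d$ and take the standard basis. Given $U=u$, each $Y^{(j)}$ is a function of $X^{(j)}$ alone. Let $\Xi(u)$ be the corresponding matrix. Since $0\preceq\Xi(u)\preceq mI_d$,
$$\sum_{i=1}^d\|\Xi(u)e_i\|^2=\operatorname{Tr}\big(\Xi(u)^2\big)\le m\operatorname{Tr}\Xi(u).$$
Lemma 2, applied given $U$, and concavity of the logarithm yield $\mathbb E\operatorname{Tr}\Xi(U)\le mb$. Now apply Lemma 3 given $U$ and average. By concavity of the square root and (3),
$$\mathbb P_\pi(Y\in D)-\mathbb P_0(Y\in D)\le\frac{4n\rho^2}d\big(dm+m^2b\big)^{1/2}\le\frac{4mn\rho^2}{\sqrt d}\Big(\frac1{\sqrt m}+\sqrt{\frac bd}\Big)\le4c(1+\sqrt K)<\frac18.$$
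Together with (4), this proves the lower bound in Theorem 3. ∎

### A.2 Auxiliary lemmas for the lower bounds

**Lemma 2.** *Let $W\sim N(0,I_d)$, let $Y$ be an integrable, integer-valued random variable on the same probability space, and let $V=\mathbb E[W\mid Y]$. Then*
$$\operatorname{Tr}\mathbb E\,VV^\top=\mathbb E\|V\|^2\le2+4\log(1+\mathbb E|Y|).$$

*Proof.* Suppose $\mathbb P(Y=y)>0$ and let $v_y=\mathbb E[W\mid Y=y]$. By Jensen's inequality,
$$\mathbb P(Y=y)\,e^{\|v_y\|^2}\le\mathbb E\big[e^{v_y^\top W}\mathbf 1\{Y=y\}\big]\le e^{\|v_y\|^2/2}.$$
Thus $\mathbb P(Y=y)\,e^{\|v_y\|^2/2}\le1$, and
$$\mathbb E\,\frac{e^{\|V\|^2/2}}{(1+|Y|)^2}\le\sum_{y\in\mathbb Z}\frac1{(1+|y|)^2}<e.$$
Taking logarithms and using Jensen's inequality twice more gives
$$\tfrac12\mathbb E\|V\|^2\le1+2\,\mathbb E\log(1+|Y|)\le1+2\log(1+\mathbb E|Y|).\qquad∎$$

The next lemma uses Schur's product theorem [7, Theorem 7.5.3]: *the entrywise product $G\circ H$ of positive semidefinite matrices is positive semidefinite.* Write $1$ for the all-ones matrix and $e^G$ for the entrywise exponential. The theorem has two immediate consequences.

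**(a)** If $0\preceq G\preceq G'$ and $0\preceq H\preceq H'$, then $0\preceq G\circ H\preceq G'\circ H'$. Indeed, the difference is $(G'-G)\circ H'+G\circ(H'-H)$.

**(b)** If $G,H\succeq0$, then $1+G+H\preceq e^G\circ(1+H)$. Indeed, the difference is $(e^G-1-G)+(e^G-1)\circ H$, a series of entrywise products of $G$ and $H$ with positive coefficients.

**Lemma 3.** *Let each $Y^{(j)}$ be an integer-valued measurable function of $(X^{(j)},U^{(j)})$, where the $U^{(j)}$ are independent of each other and of the data. For any orthonormal $e_1,\dots,e_k$ and any $D\subset\mathbb Z^m$,*
$$\mathbb P_\pi(Y\in D)-\mathbb P_0(Y\in D)\le\frac{4n\rho^2}k\Big(km+\sum_{i=1}^k\|\Xi e_i\|^2\Big)^{1/2}.$$

*Proof.* Put $a^2=n\rho^2/k$ and $\Delta=a^4\big(km+\sum_i\|\Xi e_i\|^2\big)$. The claimed bound is $4\sqrt\Delta$, so we may assume $\Delta\le1/16$.

Under $\pi$, the vector $\theta=\sqrt nf$ is uniform on $\Theta=\{a\sum_i\pm e_i\}$. Let $\theta'$ be an independent copy and write $t=\theta^\top\theta'$. We regard functions of $(\theta,\theta')$ as matrices indexed by $\Theta$.

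The likelihood ratios of $W^{(j)}$, of $Y^{(j)}$ and of the mixture law of $Y$, each with respect to $\mathbb P_0$, are
$$\Lambda_{j,\theta}=e^{\theta^\top W^{(j)}-\|\theta\|^2/2},\qquad\ell_{j,\theta}=\mathbb E_0[\Lambda_{j,\theta}\mid Y^{(j)}],\qquad\ell=\mathbb E_\theta\prod_{j=1}^m\ell_{j,\theta}.$$
By independence of the trials,
$$\mathbb E_0\ell^2=\mathbb E_{\theta,\theta'}\prod_{j=1}^m\Gamma_j(\theta,\theta'),\qquad\text{where }\Gamma_j(\theta,\theta')=\mathbb E_0\,\ell_{j,\theta}\,\ell_{j,\theta'}.\tag{5}$$

**Step 1: one trial.** Write $\Lambda_{j,\theta}=1+\theta^\top W^{(j)}+R_\theta$. The identities $\mathbb E_0\Lambda_{j,\theta}=1$, $\mathbb E_0\Lambda_{j,\theta}W^{(j)}=\theta$ and $\mathbb E_0\Lambda_{j,\theta}\Lambda_{j,\theta'}=e^t$ give
$$\mathbb E_0R_\theta=0,\qquad\mathbb E_0R_\theta R_{\theta'}=e^t-1-t.$$
For real weights $(w_\theta)_{\theta\in\Theta}$,
$$\sum_\theta w_\theta\ell_{j,\theta}=\sum_\theta w_\theta+\sum_\theta w_\theta\,\theta^\top V^{(j)}+\mathbb E_0\Big[\sum_\theta w_\theta R_\theta\,\Big|\,Y^{(j)}\Big].$$
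The last two terms are centered. Using $(x+y)^2\le2x^2+2y^2$ and the $L_2$ contraction of conditional expectation, we get
$$\mathbb E_0\Big(\sum_\theta w_\theta\ell_{j,\theta}\Big)^2\le\Big(\sum_\theta w_\theta\Big)^2+2\,\mathbb E_0\Big(\sum_\theta w_\theta\,\theta^\top V^{(j)}\Big)^2+2\,\mathbb E_0\Big(\sum_\theta w_\theta R_\theta\Big)^2.$$
This says that $\Gamma_j\preceq1+G_j+H$, where
$$G_j(\theta,\theta')=2\theta^\top\Xi_j\theta',\qquad H(\theta,\theta')=2(e^t-1-t).$$
All of $\Gamma_j$, $G_j$ and $H$ are Gram matrices, hence positive semidefinite. By (b),
$$0\preceq\Gamma_j\preceq e^{G_j}\circ(1+H).$$

**Step 2: multiplying over the trials.** By (a), these $m$ inequalities can be multiplied entrywise. A positive semidefinite matrix has a nonnegative average entry, so (5) yields
$$\mathbb E_0\ell^2\le\mathbb E_{\theta,\theta'}\Big[e^{2\theta^\top\Xi\theta'}\,(2e^t-1-2t)^m\Big].$$
For every real $t$ we have $e^t\le t+e^{t^2}$: use $e^t\le1+t+t^2$ when $t\le1$, and $e^t\le e^{t^2}$ otherwise. Hence $1\le2e^t-1-2t\le2e^{t^2}-1\le e^{2t^2}$, and
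$$\mathbb E_0\ell^2\le\mathbb E_{\theta,\theta'}\exp\big(2\theta^\top\Xi\theta'+2mt^2\big).\tag{6}$$

**Step 3: averaging over the signs.** Since $\cosh x\le e^{x^2/2}$, every $v\in\mathbb R^d$ satisfies
$$\mathbb E_\theta\,e^{v^\top\theta}\le\exp\Big(\frac{a^2}2\sum_{i=1}^k(v^\top e_i)^2\Big)\le e^{a^2\|v\|^2/2}.\tag{7}$$
Let $g\sim N(0,1)$ and $\zeta\sim N(0,I_d)$ be independent of each other and of $(\theta,\theta')$. Insert $e^{2mt^2}=\mathbb E_g\,e^{2\sqrt m\,gt}$ in (6) and apply (7) to $\theta$. As $\|\theta'\|^2=a^2k$,
$$\mathbb E_0\ell^2\le\mathbb E\exp\big(2a^2\|\Xi\theta'+\sqrt m\,g\,\theta'\|^2\big)\le\mathbb E\,e^{4a^4kmg^2}\;\mathbb E\,e^{4a^2\|\Xi\theta'\|^2}.$$
The first factor equals $(1-8a^4km)^{-1/2}$. For the second, apply (7) to $\theta'$:
$$\mathbb E\,e^{4a^2\|\Xi\theta'\|^2}=\mathbb E\,e^{\sqrt8\,a\,\zeta^\top\Xi\theta'}\le\mathbb E\exp\Big(4a^4\sum_{i=1}^k(\zeta^\top\Xi e_i)^2\Big)=\prod_{l=1}^d(1-8a^4\mu_l)^{-1/2}.$$
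Here the $\mu_l\ge0$ are the eigenvalues of $\sum_i\Xi e_ie_i^\top\Xi$, so they sum to $\sum_i\|\Xi e_i\|^2$. All these expectations are finite because $8\Delta\le1/2$.

Using $\prod_l(1-x_l)\ge1-\sum_lx_l$ for $x_l\in[0,1]$, and $(1-x)^{-1/2}\le1+x$ for $x\in[0,1/2]$, we obtain
$$\mathbb E_0\ell^2\le(1-8\Delta)^{-1/2}\le1+8\Delta.$$
Finally, $\mathbb E_0\ell=1$, so the Cauchy–Schwarz inequality gives
$$\mathbb P_\pi(Y\in D)-\mathbb P_0(Y\in D)\le\mathbb E_0|\ell-1|\le\sqrt{8\Delta}\le4\sqrt\Delta.\qquad∎$$

### A.3 Attainability of the rates (Theorems 2 and 3)

A noncentral chi-square variable $Q\sim\chi^2_k(\lambda)$ has mean $k+\lambda$ and variance $2k+4\lambda$. For $x>0$,
$$\{Q-k\ge(2x+x^2)\sqrt k\}\subset\{\sqrt Q-\sqrt k\ge x\}\subset\{(Q-k)/\sqrt{2k}\ge x\}.$$
Chebyshev's inequality therefore gives the following fact.

**(F)** Each of these events has probability at most $x^{-2}$ if $\lambda=0$, and at least $1-\beta$ if $\lambda\ge C_{x,\beta}\sqrt k$.

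For the second part, note that when $\lambda\ge2(2x+x^2)\sqrt k$, the smallest event fails with probability at most $8k/\lambda^2+16/\lambda$.

We use three procedures, all with $\kappa_\alpha=\alpha^{-1/2}$. In each, $\mathbb E_0|S^{(j)}|\le1$, the function $C_m$ is 1-Lipschitz for the Euclidean norm, and the level is at most $\alpha$ by (F).

1. Take $S^{(j)}=(\|W^{(j)}\|^2-d)/\sqrt{2d}$ and $C_m(s)=m^{-1/2}\sum_js_j$. Then $C_m(S)=(Q-md)/\sqrt{2md}$ with $Q\sim\chi^2_{md}(mn\|f\|^2)$. By (F), the condition $\rho^2\ge C_{\alpha,\beta}\sqrt{md}/(mn)$ suffices.

2. For $m\ge d$, choose disjoint sets of trials $J_1,\dots,J_d$, each of size $h=\lfloor m/d\rfloor\ge m/(2d)$. Put $S^{(j)}=W^{(j)}_i$ for $j\in J_i$, put $S^{(j)}=0$ for the unused trials, and let
$$C_m(s)=\Big(\frac1h\sum_{i=1}^d\Big(\sum_{j\in J_i}s_j\Big)^2\Big)^{1/2}-\sqrt d.$$
Then $C_m(S)=\sqrt Q-\sqrt d$ with $Q\sim\chi_d^2(hn\|f\|^2)$. By (F), the condition $\rho^2\ge C_{\alpha,\beta}d^{3/2}/(mn)$ suffices.

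3. Use the shared seed to generate $\zeta\sim N(0,I_d)$, and put $u=\zeta/\|\zeta\|$. Take $S^{(j)}=u^\top W^{(j)}$ and $C_m(s)=|m^{-1/2}\sum_js_j|-1$. Given $u$, we have $C_m(S)=\sqrt Q-1$ with $Q\sim\chi^2_1(mn(u^\top f)^2)$. With probability at least $1-\beta/2$, both $|\zeta^\top f|\ge\beta\|f\|/4$ and $\|\zeta\|^2\le4d/\beta$ hold, and then $(u^\top f)^2\ge\beta^3\|f\|^2/(64d)$. By (F) with $\beta/2$, the condition $\rho^2\ge C_{\alpha,\beta}\,d/(mn)$ suffices.

For Theorem 2, use the first procedure if $m\le d^2$ and the second otherwise. For Theorem 3, use the first if $m\le d$ and the third otherwise. ∎

### A.4 Proof of Lemma 1

Round $W^{(j)}$ to a point $\widetilde W^{(j)}$ of a lattice so fine that $\|W^{(j)}-\widetilde W^{(j)}\|\le m^{-1/2}$. Number the lattice points $1,2,\dots$ in order of nondecreasing norm, and let $N_j$ be the number of $\widetilde W^{(j)}$. Since $N_j$ is bounded by a polynomial in $\|W^{(j)}\|$, the quantity $\eta=1/\mathbb E_0N_1$ is positive. Put $S^{(j)}=\eta N_j$, so that $\mathbb E_0|S^{(j)}|=1$.

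The statistic
$$F=\Big\|m^{-1/2}\sum_{j=1}^m\widetilde W^{(j)}\Big\|-\sqrt d-1$$
is a function of $S\in(\eta\mathbb N)^m$. On this set define $C_m=\eta\Phi(F)$, and let $\kappa_\alpha=\eta\Phi(\alpha^{-1/2})$. Distinct points of the set are at $\ell_1$-distance at least $\eta$, while $0<C_m<\eta$. Hence $C_m$ is 1-Lipschitz there, and $s\mapsto\inf_{s'}\{C_m(s')+\|s-s'\|_1\}$ extends it to $\mathbb R^m$ with $L=p=q=1$.

The resulting test is $T_\alpha=\mathbf 1\{F\ge\alpha^{-1/2}\}$. With $Q=\|m^{-1/2}\sum_jW^{(j)}\|^2\sim\chi^2_d(mn\|f\|^2)$, the rounding bound gives
$$\sqrt Q-\sqrt d-2\le F\le\sqrt Q-\sqrt d.$$
By (F), every $T_\alpha$ has level at most $\alpha$, and $T_{0.1}$ has power at least $1/2$ once $mn\|f\|^2\ge C\sqrt d$. ∎
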